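# A short proof of the volume growth of horospheres in Heintze groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Courtois, Lessa and Sequeira proved that a diagonal Heintze group of non-constant curvature has exactly two isometry classes of horospheres, and they computed the volume growth of each class. We give a short direct proof. The main observation is that the non-Euclidean horosphere has global coordinates in which its Riemannian volume is exactly Lebesgue measure. A separate final section extends the method to all homogeneous manifolds of negative curvature.

## 1. Introduction

Let $A=\operatorname{diag}(\lambda_1,\dots,\lambda_d)$ with $0<\lambda_1\le\dots\le\lambda_d$. Let $G_A=\mathbb R\ltimes_A\mathbb R^d$ carry the metric
$$g=dy^2+\sum_{i=1}^d e^{-2\lambda_i y}\,dx_i^2 .$$
Horospheres carry their induced Riemannian metrics. A manifold has *volume growth of order $r^k$* if $C^{-1}r^k\le \operatorname{Vol}B(p,r)\le Cr^k$ for some $C$ and all large $r$. This property does not depend on $p$.

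**Theorem 1** (Courtois–Lessa–Sequeira [CLS, Theorem 1]). *If $\lambda_1<\lambda_d$, then $G_A$ has exactly two isometry classes of horospheres. One consists of horospheres isometric to Euclidean $\mathbb R^d$. The other consists of horospheres with volume growth of order $r^k$, where*
$$k=\frac{\lambda_1+\dots+\lambda_d}{\lambda_1}.$$

**Previous work.** The comparison theory of Heintze and Im Hof [HI] only places the growth exponent between $d\lambda_1/\lambda_d$ and $d\lambda_d/\lambda_1$. Castillon and Sambusetti [CS, §3.3] obtained sharper bounds for manifolds whose horospheres all have the same constant mean curvature.

To my knowledge, the only proof of Theorem 1 is the one in [CLS]. It approximates the distance using Gromov hyperbolicity, builds a piecewise smooth model of the horosphere, and computes the growth of that model. A convexity argument then gives a quasi-isometry between the model and the horosphere. Finally, uniform two-sided local volume bounds are proved for both spaces, so that a theorem of Coulhon and Saloff-Coste [CSC] transfers the growth.

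**What is new.** The proof in Section 2 works on the horosphere itself. The exact volume formula (5) removes the need for the model hypersurface, the quasi-isometry, both local volume estimates and the transfer theorem. The coarse distance estimates are replaced by inequality (3), which comes from projecting to a hyperbolic plane. All constants are explicit.

From [CLS] I keep the elementary reduction to a single horosphere and the idea of comparing balls with caps cut off at a given height. The up-across-down path in Step 2 and the curve $x_1=e^{y/2}$ in Step 3 also appear there. No result of [CLS] is assumed.

Section 3 recovers the quasi-isometry classification of [CLS]. Section 4 proves an extension to all homogeneous manifolds of negative curvature, which appears to be new. Neither section is needed for Theorem 1.

**Background.** We use two classical facts about a complete simply connected manifold with pinched curvature $\sec\le-1$.

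- Any two distinct points at infinity are joined by a geodesic [EO].
- A Busemann function $b$ is $C^2$ with $|\nabla b|=1$, and the flow $\phi_t$ of $-\nabla b$ contracts horospheres [HI, Proposition 3.1 and Theorem 2.4]:
$$|d\phi_t(v)|\le e^{-t}|v|\qquad\text{for } v\perp\nabla b,\ t\ge0. \tag{1}$$

Put $H=\{b=0\}$. The retraction $q\mapsto\phi_{b(q)}(q)$ of $\{b\ge0\}$ onto $H$ does not increase lengths, because its differential kills $\nabla b$ and equals $d\phi_{b(q)}$ on $(\nabla b)^\perp$. Therefore
$$\operatorname{dist}_H(p,q)\le\operatorname{length}(\gamma)\quad\text{for every path }\gamma\text{ in }\{b\ge0\}\text{ joining }p,q\in H. \tag{2}$$

## 2. Proof of Theorem 1

Multiplying $g$ by $\lambda_1^2$ and using the coordinates $(\lambda_1y,\lambda_1x)$ replaces $A$ by $A/\lambda_1$. So we assume $\lambda_1=1$, and then $k=\operatorname{tr}A$. By the usual warped product formulas, the coordinate planes diagonalize the curvature operator, with curvatures $-\lambda_i^2$ and $-\lambda_i\lambda_j$. Thus $-\lambda_d^2\le\sec\le-1$.

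The translations in $x$ and the maps $\tau_s(y,x)=(y+s,e^{sA}x)$ are isometries. The vertical lines are geodesics, and any two approach each other as $y\to+\infty$. Their common endpoint $\infty$ therefore has Busemann function $-y$. Its horospheres $\{y=\text{const}\}$ are Euclidean.

Every other point at infinity is joined to $\infty$ by a geodesic, which must be vertical. A translation moves this geodesic to the line $x=0$. The lower endpoint of that line has Busemann function
$$b(p)=\lim_{s\to+\infty}\big(\operatorname{dist}(p,(-s,0))-s\big),$$
which satisfies $b\circ\tau_s=b+s$. Hence every horosphere not centered at $\infty$ is isometric to $H=\{b=0\}$. This horosphere contains $o=(0,0)$.

Since $k>d$ when $\lambda_1<\lambda_d$, it remains only to show that $H$ has growth of order $r^k$. We compare its balls with the caps
$$\Sigma_r=H\cap\{-y\le 2\log r+1\},\qquad r\ge1 .$$

### Step 1. A lower bound for $b$

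*The function $b$ is nondecreasing in $|x_1|$, and for each $i$,*
$$e^{\lambda_i b(y,x)}\ \ge\ e^{\lambda_i y}+e^{-\lambda_i y}x_i^2 . \tag{3}$$

Multiplying $x_1$ by a number in $[0,1]$ is a $1$-Lipschitz map that fixes the points $(-s,0)$. So it does not increase $b$, which proves the first claim.

Likewise, $(y,x)\mapsto(w,z)=(\lambda_ix_i,e^{\lambda_iy})$ is a $1$-Lipschitz map to the upper half-plane with metric $\lambda_i^{-2}(dw^2+dz^2)/z^2$. It sends the ray $s\mapsto(-s,0)$ to the unit-speed ray from $(0,1)$ to the boundary point $0$. So $b$ is at least the Busemann function of that ray, which is $\lambda_i^{-1}\log(z+w^2/z)$. Since $\lambda_i\ge1$, this gives (3).

### Step 2. The volume of a cap

*If $\omega_d$ is the volume of the Euclidean unit ball, then*
$$\omega_d\,r^k\le\operatorname{Vol}_H(\Sigma_r)\le 2^de^{k/2}\,r^k. \tag{4}$$

Use the global coordinates $(y,u)$, where $u=e^{-yA}x$, and put $f(u)=b(0,u)$. Since $(y,x)=\tau_y(0,u)$, we have $b=y+f(u)$. Thus $H$ is the graph $y=-f(u)$ over all of $\mathbb R^d$. The volume form of $G_A$ is
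$$e^{-ky}\,dy\wedge dx_1\wedge\dots\wedge dx_d=dy\wedge du_1\wedge\dots\wedge du_d=db\wedge du_1\wedge\dots\wedge du_d .$$
Contract with the unit normal $\nabla b$ and restrict to $H$. Since $db(\nabla b)=1$ and $db$ vanishes on $TH$, the volume form of $H$ is exactly $du_1\wedge\dots\wedge du_d$. In particular,
$$\operatorname{Vol}_H(\Sigma_r)=\operatorname{Leb}\{u\in\mathbb R^d: f(u)\le2\log r+1\}. \tag{5}$$

By (3) with $y=0$, the set on the right lies in the box $|u_i|\le(\sqrt e\,r)^{\lambda_i}$. This gives the upper bound in (4).

For the lower bound, join $(0,u)$ to $o$ by going up to height $h=\log r$, straight across, and down. As $b$ is $1$-Lipschitz and $b(o)=0$, we get $f(u)\le 2h+|e^{-hA}u|$. So the set in (5) contains the ellipsoid $|e^{-hA}u|\le1$, whose volume is $\omega_dr^k$.

### Step 3. Caps are comparable to balls

*With $L=7+\sqrt d$, the closed intrinsic balls satisfy*
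$$B_H(o,r)\subset\Sigma_r\subset B_H(o,Lr). \tag{6}$$

Let $p=(y,x)\in B_H(o,r)$ and $t=\log r$. By (1), $\operatorname{dist}(\phi_t(o),\phi_t(p))\le1$. Hence $-y\le\operatorname{dist}(o,p)\le2t+1$, that is, $p\in\Sigma_r$.

Now let $p=(y,x)\in\Sigma_r$. By (3), $y\le0$ and $|x_i|\le1$ for all $i$. Put $R=e^{-y/2}$, so that $R\le\sqrt e\,r$. By reflection we may assume $x_1\ge0$. Let $\mathbf e_1=(1,0,\dots,0)$, and join $p$ to $o$ by three arcs.

1. The horizontal segment from $p$ to $(y,\,x+e^{y/2}\mathbf e_1)$. Its length is $R$.
2. The curve $s\mapsto(s,\,x+e^{s/2}\mathbf e_1)$ for $y\le s\le0$. Its speed is $\sqrt{1+e^{-s}/4}\le\frac32e^{-s/2}$, so its length is at most $3(R-1)$.
3. The horizontal segment from $(0,\,x+\mathbf e_1)$ to $o$. Its length is at most $\sqrt d+1$.

On the first arc $b\ge0$, because $b$ is nondecreasing in $|x_1|$. On the other two, $b\ge0$ by (3) with $i=1$: the second summand is at least $1$ on arc 2, and the first summand equals $1$ on arc 3. So (2) gives
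$$\operatorname{dist}_H(o,p)\le4R+\sqrt d\le Lr .$$

### Conclusion

By (4) and (6), for all $r\ge L$,
$$\omega_dL^{-k}\,r^k\ \le\ \operatorname{Vol}_H B_H(o,r)\ \le\ 2^de^{k/2}\,r^k .$$
This proves Theorem 1. ∎

## 3. Quasi-isometry classes

**Corollary 2** ([CLS, Corollary 1]). *If $\lambda_1<\lambda_d$, then $G_A$ has exactly two quasi-isometry classes of horospheres.*

*Proof.* Let $E=B_H(p,\rho)$. By (1), the outward flow $\phi_{-t}$ does not decrease the $d$-dimensional volume of $E$. The coarea formula for $b$ gives
$$\operatorname{Vol}_H(E)\le\int_0^1\operatorname{Vol}_{\{b=t\}}(\phi_{-t}E)\,dt\le\operatorname{Vol}_{G_A}B_{G_A}(p,\rho+1).$$
By homogeneity, the right side does not depend on $p$.

If $H$ were quasi-isometric to $\mathbb R^d$, and so to $\mathbb Z^d$, then $B_H(o,r)$ would be covered by $O(r^d)$ balls of some fixed radius $\rho$. Its volume would be $O(r^d)$, contradicting $k>d$. ∎

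## 4. Extension to all Heintze groups

By Heintze [H, Propositions 1 and 2], every simply connected homogeneous manifold of negative curvature has the following form. There is a simply connected nilpotent Lie group $N$, an inner product on its Lie algebra, and a derivation $A$ with $\langle Av,v\rangle\ge a|v|^2$ for some $a>0$. The manifold is $\mathbb R\times N$ with metric $dy^2+g_y$, where $g_y$ is the left-invariant metric on $N$ with norm $|v|_y=|e^{-yA}v|$.

Let $\lambda$ be the least real part of an eigenvalue of $A$. Let $m$ be the largest size of a complex Jordan block whose eigenvalue has real part $\lambda$, and put $k=\operatorname{tr}A/\lambda$. We write $\asymp$ for equality up to bounded positive factors.

**Theorem 3.** *The horospheres other than the levels $\{y\}\times N$ are all isometric. For large $r$, their balls about a fixed point have volume*
$$\asymp r^k(\log r)^{(m-1)k}.$$

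*Proof.* Rescale so that $\sec\le-1$; this changes neither $k$ nor $m$. Let $\delta_s$ be the automorphism of $N$ with differential $e^{sA}$, and put $\tau_s(y,x)=(y+s,\delta_sx)$ and $o=(0,1_N)$. Define $b$ and $H$ using the downward ray from $o$. The reduction to $H$ is the same as in Section 2.

Write $\|x\|_h$ for the $g_h$-distance from $1_N$ to $x$. For $s\ge0$ we have $|v|_{h+s}\le e^{-as}|v|_h$, and hence $\|x\|_{h+s}\le e^{-as}\|x\|_h$.

**Bounds on $b$.** Put $\kappa=\pi/a$. Then $b=b(y,x)$ satisfies
$$y\le b\le 2h-y+\|x\|_h\quad\text{for all }h\ge y,\qquad\quad \|x\|_{(y+b)/2}\le\kappa. \tag{7}$$
The first inequality holds because $y$ is $1$-Lipschitz. For the second, go up to $(h,x)$ and across to $(h,1_N)$, where $b=h$.

For the third, consider a non-vertical unit-speed geodesic and write $\dot y=\cos\theta$ with $0<\theta<\pi$. The geodesic equation gives
$$\ddot y=\tfrac12(\partial_yg_y)(\dot x,\dot x)\le-a\sin^2\theta .$$
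So $\dot\theta\ge a\sin\theta=a|\dot x|_y$, and the integral of $|\dot x|_y$ is at most $\kappa$. The geodesic from $(y,x)$ to $(-s,1_N)$, of length $l_s$, stays at or below height $h_s=(y-s+l_s)/2$. Thus $\|x\|_{h_s}\le\kappa$. Now let $s\to\infty$.

**Volume of caps.** As in Step 2, the coordinate $u=\delta_{-y}x$ identifies the volume of $H$ with the Haar measure of $(N,g_0)$. The cap $H\cap\{y\ge-2t\}$ corresponds to $\{u:b(0,u)\le2t\}$. For $t\ge1$, (7) places this set between $\{\|u\|_{t-1}\le2\}$ and $\{\|u\|_t\le\kappa\}$. These are the images of fixed balls under $\delta_{t-1}$ and $\delta_t$. So the cap is compact and has volume $\asymp e^{t\operatorname{tr}A}$.

**Distances.** For $t\ge0$ and any $h$, put
$$\ell(t)=\min_{v\ne0}\frac{|v|_{h-t}}{|v|_h}=\|e^{-tA}\|^{-1}\asymp e^{\lambda t}(1+t)^{1-m}.$$
The last estimate follows from the Jordan form. Note that $\ell(0)=1$ and $\ell(t+s)\ge e^{as}\ell(t)$ for $s\ge0$. We claim that
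$$\operatorname{dist}_H(o,p)\asymp\ell(t)\qquad\text{for }p\in H\text{ of height }-2t,\ t\text{ large}. \tag{8}$$
Given (8), the ball $B_H(o,r)$ lies between two caps with $\ell(t)\asymp r$, that is, with $e^{\lambda t}\asymp r(\log r)^{m-1}$. The theorem follows, so it remains to prove (8).

*Lower bound in (8).* By (7), a point $(-2t,x)\in H$ with $t\ge1$ has $\|x\|_{-t}\le\kappa$ and $\|x\|_{-t-1}\ge2$. Fix $D\ge1$ with $\kappa e^{-a(D-1)}\le1$, and suppose $t\ge D+1$.

Follow any path in $H$ from $p=(-2t,x)$ to $o$ until it first reaches a point $(-2t+2D,x')$. For $h=-t+D-1$ we have $\|x\|_h\le1$ and $\|x'\|_h\ge2$. So the $N$-component of this subpath has $g_h$-length at least $1$. The subpath stays at heights at most $h-(t-D-1)$. Its length is therefore at least $\ell(t-D-1)\asymp\ell(t)$.

*Upper bound in (8).* The exponential map of $N$ is a diffeomorphism. So for each $\rho$ there is $S(\rho)$ such that $\|\exp v\|_h\le\rho$ implies $|v|_h\le S(\rho)$. Applying $\delta_{-h}$ shows that $S(\rho)$ can be taken independent of $h$.

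Put $K=\kappa+S(2\kappa)+1$, and call $(y,x)$ *far* if $\|x\|_{y/2}\ge K$. By (7), $b>0$ wherever $\|x\|_{y/2}>\kappa$. We show how to climb from a far point $(-2\sigma,x)$, with $\sigma>0$, to a far point two units higher.

Choose $v$ with $|v|_{-\sigma}=1$ and $|v|_{-2\sigma}=\ell(\sigma)$. At least one of the half-lines $x\exp(\pm sv)$, $s\ge0$, avoids $\{\|\cdot\|_{-\sigma}\le\kappa\}$. Indeed, suppose both met this set, at parameters $s_1$ and $s_2$. Left invariance would give $s_1+s_2\le S(2\kappa)$, and then $\|x\|_{-\sigma}\le\kappa+s_1<K$.

Follow such a half-line at height $-2\sigma$ until the first $s\ge0$ at which $\|\cdot\|_{1-\sigma}\ge K$. Before that moment $s|v|_{1-\sigma}\le S(2K)$, so we stop at some $s\le C:=\|e^A\|S(2K)$. Then go up by $2$. This move stays in $\{b>0\}$ and ends at a far point. It has length at most $(C+2)\ell(\sigma)$, and it changes $\|x\|_0$ by at most $Ce^{-a\sigma}$.

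Now let $p\in H$ have height $-2t$, with $t>K$. First flow outward to $\phi_{-K}(p)=(-2\sigma,x)$, where $b=K$ and $|\sigma-t|\le K/2$. By (7), this point is far and $\|x\|_0\le\kappa$. Repeat the move until the height lies in $[0,2)$.

Summing geometric series, the total length is $O(\ell(t))$ and the final value of $\|x\|_0$ is $O(1)$. A path of bounded length in $\{y\ge0\}\subset\{b\ge0\}$ then leads to $o$. By (2), $\operatorname{dist}_H(o,p)=O(\ell(t))$. ∎
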